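\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Chains of closed ideals]{Uncountable Chains of Closed Ideals by a Diagonal Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 46B25, 46B45, 47L10, 47L20\\ \indent Keywords: Banach spaces, closed ideals, strictly singular operators}

\begin{abstract}
We give a short proof of the theorem of Sirotkin and Wallis that $\mathcal{L}(X)$ has an uncountable chain of closed ideals when $X$ contains complemented copies of $\ell_1$ and $\ell_q$, $1<q<\infty$, of $\ell_1$ and $c_0$, or of $\ell_p$ and $\ell_\infty$, $1\leq p<\infty$. One diagonal argument replaces the Schreier families, the Tsirelson spaces, and the descriptive set theory.
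\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces. An operator $T\in\mathcal{L}(X,Y)$ is {\bf strictly singular} if it is bounded below on no infinite-dimensional subspace of $X$. Sirotkin and Wallis \cite{SW16} graded a related property by means of the Schreier families, and so obtained uncountable chains of closed ideals in $\mathcal{L}(\ell_1\oplus\ell_q)$, $\mathcal{L}(\ell_1\oplus c_0)$, and $\mathcal{L}(\ell_p\oplus\ell_\infty)$. Their proof has three main ingredients.
\begin{itemize}
\item Combinatorial properties of the Schreier families bound the grade of a sum of two operators.
\item Convexified Tsirelson spaces of every countable order supply operators of high grade.
\item A descriptive set-theoretic theorem of Beanland and Freeman \cite{BF11} shows that these operators have countable grade.
\end{itemize}
Freeman, Schlumprecht, and Zs\'ak sketch a streamlined version, still based on the Schreier families, in the last section of \cite{FSZ17}. Parallel results for the Bourgain index of an operator are proved in \cite{BCFW16}, using a coloring lemma for trees and the Kunen--Martin theorem.

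Here we show that no grading is needed, so that all three ingredients can be dropped. Countably many strictly singular operators with separable domains determine a countable tree, made of the finite attempts to show that one of them preserves a copy of $\ell_p$. We use this tree as the index set for the basis of $\ell_p$, and define from it a new strictly singular operator. An approximate factorization of the new operator through an old one would tell us how to prolong one of the attempts forever, which is impossible. Repeating this step $\omega_1$ times gives the chain.

Scalars may be real or complex, and operators are bounded and linear. An operator {\bf factors through} $T$ if it has the form $BTA$ for operators $A$ and $B$. By a {\bf tree} we mean any countably infinite set of finite sequences, ordered by extension. A {\bf chain} of a tree is a totally ordered subset, possibly empty, and the tree is {\bf well-founded} if all its chains are finite. We write $1_Fx$ for the vector obtained from $x$ by setting the coordinates outside $F$ equal to zero.

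We quote just two textbook facts.

\begin{proposition}[{\cite[\S2.c]{LT77}}]\label{ideal}
Finite sums of strictly singular operators are strictly singular, as are operators that factor through a strictly singular operator. In particular, finite direct sums of strictly singular operators are strictly singular.
\end{proposition}

\begin{proposition}[{Mazur; see \cite[3.13]{Ru91}}]\label{mazur}
Let $K$ be a compact Hausdorff space, and let $(g_j)$ be a bounded sequence in $C(K)$ tending to zero pointwise. Then there are finite convex combinations of the $g_j$ with arbitrarily small supremum norm.
\end{proposition}

Section 2 attaches an operator to each tree and carries out the diagonal argument. Section 3 deduces the theorem of Sirotkin and Wallis, which is stated there as Theorem \ref{main}.

\section{Operators $S_\tau$}

Fix $1\leq p<\infty$. Put $Z=c_0$ if $p=1$, and otherwise put $Z=\ell_q$ with $\frac1p+\frac1q=1$. In both cases $Z^*=\ell_p$.

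\begin{definition}
Let $\tau$ be a tree. Using an enumeration of $\tau$, index the coordinates of $Z$ and $\ell_p$ by $\tau$, and write $(e_t)_{t\in\tau}$ for the canonical basis of $\ell_p$. Choose a sequence $(z_j)$ dense in the set of vectors of the unit ball of $Z$ that are supported on a chain. Define $R_\tau\in\mathcal{L}(\ell_1,Z)$ and $S_\tau\in\mathcal{L}(\ell_p,\ell_\infty)$ by
\[R_\tau a=\sum_j a_jz_j\quad\text{and}\quad S_\tau=R_\tau^*.\]
\end{definition}

\noindent For $x\in\ell_p$ we have
\begin{equation}\label{norm}
\norm{S_\tau x}=\sup_j|\langle x,z_j\rangle|=\sup\left\{\norm{1_Fx}_p:F\text{ is a chain of }\tau\right\}.
\end{equation}
Thus $\norm{S_\tau}=1$, and $S_\tau$ preserves the norm of each vector supported on a chain.

Norms of this kind are variants of the James tree norm, and their use in universality problems is familiar from Bourgain's work \cite{Bo80}. The one in \eqref{norm} is the $q=\infty$ analogue of the norm of the space $Z_{p,q}$ of Beanland and Dodos, and the next proposition has a counterpart in \cite[\S5]{BD10}. We prove it by the usual argument for Pt\'ak's lemma on convex means \cite{Pt63}.

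\begin{proposition}\label{singular}
If $\tau$ is well-founded, then $S_\tau$ is strictly singular.
\end{proposition}

\begin{proof}
Let $E\subseteq\ell_p$ be an infinite-dimensional subspace, and let $0<\epsilon<1$. Since $E$ contains unit vectors vanishing on any given finite set, we can successively choose $x_j\in E$ and unit vectors $u_j\in\ell_p$ with disjoint finite supports such that $\norm{x_j-u_j}<\epsilon2^{-j}$ for $j\geq1$.

The set $K$ of all chains of $\tau$ is closed in $\{0,1\}^\tau$, because failure to be a chain is witnessed by two elements. Hence $K$ is compact. The functions $g_j(F)=\norm{1_Fu_j}^p$ are continuous on $K$ and bounded by $1$. They tend to zero pointwise, since each chain is finite and so meets only finitely many of the supports. Proposition \ref{mazur} gives a finite convex combination with $\norm{\sum\lambda_jg_j}_\infty<\epsilon^p$.

Put $u=\sum\lambda_j^{1/p}u_j$ and $x=\sum\lambda_j^{1/p}x_j\in E$. By disjointness and \eqref{norm},
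\[\norm{u}=1\quad\text{and}\quad\norm{S_\tau u}^p=\sup_{F\in K}\sum\lambda_jg_j(F)<\epsilon^p.\]
As $\norm{x-u}<\epsilon$, we get $\norm{x}>1-\epsilon$ and $\norm{S_\tau x}<2\epsilon$. Since $\epsilon$ was arbitrary, $S_\tau$ is not bounded below on $E$.
\end{proof}

We come to the diagonal argument. The nearest earlier statement we know is due to Beanland and Causey \cite{BC17}, who show by descriptive set theory that the strictly singular operators form a generic ideal. In particular, among the strictly singular operators between separable spaces there is none through which all the others factor. The tree below is a countable version of the Bourgain trees of an operator from \cite[\S3]{BCFW16}. Instead of estimating its rank, we use a self-reference like the one in Zwicker's hypergame paradox \cite{Zw87}.

\begin{theorem}\label{diagonal}
Let $T_n\in\mathcal{L}(X_n,Y_n)$, $n\in\mathbb{N}$, be strictly singular operators with separable domains. Then there is a well-founded tree $\tau$ such that
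\[\norm{S_\tau-BT_nA}\geq\tfrac12\]
for all $n\in\mathbb{N}$, $A\in\mathcal{L}(\ell_p,X_n)$, and $B\in\mathcal{L}(Y_n,\ell_\infty)$.
\end{theorem}

\begin{proof}
We may assume that $\norm{T_n}\leq1$ for all $n$. Fix countable dense sets $D_n\subseteq X_n$. Let $\tau$ consist of all sequences $(n,m,x_1,\dots,x_k)$, with $n,m\in\mathbb{N}$, $k\geq0$, and $x_i\in D_n$, such that
\begin{equation}\label{tree}
\norm{\sum_{i=1}^ka_ix_i}\leq m\norm{a}_p\quad\text{and}\quad\norm{\sum_{i=1}^ka_iT_nx_i}\geq\norm{a}_p
\end{equation}
for every $a\in\ell_p^k$. This set is countable and contains every pair $(n,m)$, so it is a tree. An infinite chain would determine $n$, $m$, and an infinite sequence $(x_i)$ satisfying \eqref{tree} for all $k$. The $x_i$ would be linearly independent, with $\norm{T_nx}\geq\norm{x}/m$ on their span, contrary to strict singularity. Hence $\tau$ is well-founded.

Suppose that $\norm{S_\tau-BT_nA}<\frac12$ for some $n$, $A$, and $B$. Moving a scalar from $B$ to $A$, we may assume that $\norm{B}\leq\frac14$. If $y\in\ell_p$ is supported on a chain, then $\norm{y}=\norm{S_\tau y}\leq\frac12\norm{y}+\frac14\norm{T_nAy}$, and so
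\begin{equation}\label{lower}
\norm{T_nAy}\geq2\norm{y}.
\end{equation}

Fix an integer $m\geq\norm{A}+1$ and start from $t_1=(n,m)\in\tau$. Suppose that $t_i=(n,m,x_1,\dots,x_{i-1})\in\tau$ has been defined for each $i\leq k$. Then $t_k$ indexes a basis vector of $\ell_p$, so we may choose $x_k\in D_n$ with
\[\norm{x_k-Ae_{t_k}}\leq2^{-k}\]
and put $t_{k+1}=(n,m,x_1,\dots,x_k)$. To see that $t_{k+1}\in\tau$, let $a\in\ell_p^k$, and set $x=\sum_{i\leq k}a_ix_i$ and $y=\sum_{i\leq k}a_ie_{t_i}$. The vector $y$ is supported on a chain, $\norm{y}=\norm{a}_p$, and $\norm{x-Ay}\leq\sum_{i\leq k}2^{-i}|a_i|\leq\norm{a}_p$. Therefore
\[\norm{x}\leq\norm{Ay}+\norm{a}_p\leq m\norm{a}_p,\]
and by \eqref{lower},
\[\norm{T_nx}\geq\norm{T_nAy}-\norm{a}_p\geq\norm{a}_p.\]
This is \eqref{tree}. The construction thus yields an infinite chain $\{t_1,t_2,\dots\}$ in $\tau$, a contradiction.
\end{proof}

\section{Closed ideals in $\mathcal{L}(\ell_1\oplus\ell_q)$, $\mathcal{L}(\ell_1\oplus c_0)$, and $\mathcal{L}(\ell_p\oplus\ell_\infty)$}

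Pietsch \cite{Pi78} asked in 1978 whether $\mathcal{L}(\ell_p\oplus\ell_q)$, $1\leq p<q<\infty$, has infinitely many closed ideals. In 2014 Schlumprecht and Zs\'ak \cite{SZ18} found continuum many when $p>1$. The next year Wallis \cite{Wa16} did the same for $p=1$ and $q>2$, and Sirotkin and Wallis completed the answer with the theorem below.

More ideals have since been found in most of its cases. Matrices with the restricted isometry property give $2^{\mathfrak{c}}$ closed ideals in $\mathcal{L}(\ell_1\oplus\ell_p)$ and $\mathcal{L}(\ell_p\oplus\ell_\infty)$ for $1<p<\infty$ (\cite{FSZ17,FSZ21}), and $\mathcal{L}(\ell_\infty)$ itself has a continuum of closed ideals (\cite{JPS20}). Those results do not cover $\ell_1\oplus c_0$. Our proof, like the original one, treats all the cases together and gives a chain of order type $\omega_1$.

\begin{theorem}[{\cite[Theorem 3.1]{SW16}}]\label{main}
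Let $(V,W)$ be one of the pairs
\[(\ell_1,\ell_q),\ 1<q<\infty;\qquad(\ell_1,c_0);\qquad(\ell_p,\ell_\infty),\ 1\leq p<\infty.\]
If $V$ and $W$ are each isomorphic to a complemented subspace of a Banach space $X$, then there is an uncountable chain of closed ideals in $\mathcal{L}(X)$. This applies in particular to $X=V\oplus W$.
\end{theorem}

The use of duality and the passage from $\mathcal{L}(V,W)$ to $\mathcal{L}(X)$ in the following proof are as in \cite{SW16}.

\begin{proof}
Choose $1\leq p<\infty$ so that, in the notation of Section 2, $(V,W)$ is either $(\ell_p,\ell_\infty)$ or $(\ell_1,Z)$. We recursively choose well-founded trees $\tau_\alpha$, $\alpha<\omega_1$, and write $S_\alpha$ and $R_\alpha$ for their operators. Let $\tau_0=\{(n):n\in\mathbb{N}\}$. For $0<\alpha<\omega_1$, there are only countably many direct sums
\[S_{\beta_1}\oplus\cdots\oplus S_{\beta_r},\qquad r\in\mathbb{N},\quad\beta_1,\dots,\beta_r<\alpha,\]
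with repetitions allowed. They have separable domains, and they are strictly singular by Propositions \ref{singular} and \ref{ideal}. Let $\tau_\alpha$ be the tree that Theorem \ref{diagonal} provides for this family.

Put $U_\alpha=S_\alpha$ if $(V,W)=(\ell_p,\ell_\infty)$, and $U_\alpha=R_\alpha$ if $(V,W)=(\ell_1,Z)$. Then
\begin{equation}\label{far}
\norm{U_\alpha-\sum_{i=1}^rB_iU_{\beta_i}A_i}\geq\frac12
\end{equation}
whenever $\beta_i<\alpha$, $A_i\in\mathcal{L}(V)$, and $B_i\in\mathcal{L}(W)$. In the first case this holds because the sum factors through $S_{\beta_1}\oplus\cdots\oplus S_{\beta_r}$. The second case reduces to the first on taking adjoints.

For $0<\alpha<\omega_1$, define
\[\mathcal{J}_\alpha=\overline{\operatorname{span}}\left\{BU_\beta A:\beta<\alpha,\ A\in\mathcal{L}(X,V),\ B\in\mathcal{L}(W,X)\right\}.\]
These are closed ideals of $\mathcal{L}(X)$, and they increase with $\alpha$. By hypothesis there are operators $I:V\to X$, $P:X\to V$, $J:W\to X$, and $Q:X\to W$ with $PI=\mathrm{Id}_V$ and $QJ=\mathrm{Id}_W$. The operator $JU_\alpha P$ lies in $\mathcal{J}_{\alpha+1}$. If it lay in $\mathcal{J}_\alpha$, then $U_\alpha=Q(JU_\alpha P)I$ would be a norm limit of finite sums $\sum(QB_i)U_{\beta_i}(A_iI)$ with $\beta_i<\alpha$, contrary to \eqref{far}. Hence $(\mathcal{J}_\alpha)_{0<\alpha<\omega_1}$ is strictly increasing.
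\end{proof}

\begin{thebibliography}{BCFW16}

\bibitem[BC17]{BC17} K. Beanland and R. M. Causey, \emph{Genericity and universality for operator ideals}, arXiv:1711.09244.

\bibitem[BCFW16]{BCFW16} K. Beanland, R. Causey, D. Freeman, and B. Wallis, \emph{Classes of operators determined by ordinal indices}, J. Funct. Anal. 271 (2016); arXiv:1507.06285.

\bibitem[BD10]{BD10} K. Beanland and P. Dodos, \emph{On strictly singular operators between separable Banach spaces}, Mathematika 56 (2010); arXiv:1006.2672.

\bibitem[BF11]{BF11} K. Beanland and D. Freeman, \emph{Ordinal ranks on weakly compact and Rosenthal operators}, Extracta Math. 26 (2011).

\bibitem[Bo80]{Bo80} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

\bibitem[FSZ17]{FSZ17} D. Freeman, Th. Schlumprecht, and A. Zs\'ak, \emph{Closed ideals of operators between the classical sequence spaces}, Bull. Lond. Math. Soc. 49 (2017); arXiv:1612.01153.

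\bibitem[FSZ21]{FSZ21} D. Freeman, Th. Schlumprecht, and A. Zs\'ak, \emph{Banach spaces for which the space of operators has $2^{\mathfrak{c}}$ closed ideals}, Forum Math. Sigma 9 (2021); arXiv:2006.15415.

\bibitem[JPS20]{JPS20} W. B. Johnson, G. Pisier, and G. Schechtman, \emph{Ideals in $L(L_1)$}, Math. Ann. 376 (2020); arXiv:1811.06571.

\bibitem[LT77]{LT77} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem[Pi78]{Pi78} A. Pietsch, \emph{Operator Ideals}, Deutscher Verlag der Wissenschaften, 1978.

\bibitem[Pt63]{Pt63} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. 7 (1963), 437--450.

\bibitem[Ru91]{Ru91} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[SW16]{SW16} G. Sirotkin and B. Wallis, \emph{Sequence-singular operators}, J. Math. Anal. Appl. 443 (2016); arXiv:1509.01485.

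\bibitem[SZ18]{SZ18} Th. Schlumprecht and A. Zs\'ak, \emph{The algebra of bounded linear operators on $\ell_p\oplus\ell_q$ has infinitely many closed ideals}, J. Reine Angew. Math. 735 (2018); arXiv:1409.3480.

\bibitem[Wa16]{Wa16} B. Wallis, \emph{Closed ideals in $\mathcal{L}(X)$ and $\mathcal{L}(X^*)$ when $X$ contains certain copies of $\ell_p$ and $c_0$}, Oper. Matrices 10 (2016), 285--318.

\bibitem[Zw87]{Zw87} W. S. Zwicker, \emph{Playing games with games: the hypergame paradox}, Amer. Math. Monthly 94 (1987), 507--514.

\end{thebibliography}

\end{document}
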